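\documentclass[12pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\poly}{\operatorname{poly}}
\newcommand{\OPT}{\operatorname{OPT}}
\newcommand{\GLMC}{\textnormal{\textsc{Global Label Min-Cut}}}
\newcommand{\Trial}{\textnormal{\textsc{Trial}}}
\newcommand{\acc}{\mathsf{acc}}
\newcommand{\rej}{\mathsf{rej}}
\newcommand{\cR}{\mathcal R}
\newcommand{\vx}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{\bfseries A Constant-Tight Conditional Lower Bound for Global Label Min-Cut}
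\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an undirected graph on $n$ vertices whose edges carry $p$ labels, together with a budget $b$. Wang, Wang, and Wang excluded $(np)^{o(\log n)}$-time algorithms for \GLMC{} under the Exponential Time Hypothesis (ETH). Their bound leaves the constant in the exponent open, and refutations of ETH have since been announced. We address both points with a reduction from the satisfiability problem for branching programs. Unless that problem can be solved exponentially faster than by exhaustive search, no algorithm runs in time
\[
  p^{(1-\delta)\log_2 n}\poly(|E|)
\]
for any $\delta>0$, even on simple graphs. The constant is optimal: we give a randomized algorithm with running time
\[
  \left(1+b/\log_2 n\right)^{\log_2 n}\poly(|E|),
\]
and our lower bound matches its exponent for $\omega(\log n)\le b\le n^{o(1)}$. Under the same assumption, the exponent of $(1+\eps)$-approximation is asymptotic to $\log_2(1/\eps)$. Without any assumption, we determine the exponent of the maximum number of minimum cut-sets in the above range, and we give a deterministic quasi-polynomial-time algorithm.
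\end{abstract}

\section{Introduction}

\subsection{Background}
When several links of a network depend on one resource, they fail together~\cite{Coudert}. This is modeled by giving every edge of a multigraph $G=(V,E)$ one of $p$ labels and charging a cut once for each label that appears on it. \GLMC{}, also called Hedge Cut, asks whether some cut costs at most $b$. We write $n=|V|$, and $\log$ denotes the binary logarithm.

Ghaffari, Karger, and Panigrahi~\cite{GKP} gave a randomized exact algorithm with running time $n^{O(\log\OPT)}$ and a randomized $(1+\eps)$-approximation with running time $n^{O(\log(1/\eps))}$. Fomin et al.~\cite{Fomin} obtained the bound $\binom{O(\log n)+b}{b}\poly(|E|)$, where their proof has $16\ln n$ for the term $O(\log n)$. Chandrasekaran, Chekuri, and Zhu~\cite{CCZ} recently extended these algorithms to a class of polymatroids. None of these works identifies the best constant in the exponent. All of the algorithms are randomized, and Chandrasekaran, Chekuri, Wang, and Zhu~\cite{CCWZ} listed deterministic counterparts as an open problem.

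On the hardness side, Jaffke et al.~\cite{Jaffke} proved W[1]-hardness for the parameter $p-b$ and excluded running time $(np)^{o(\log n/(\log\log n)^2)}$ under ETH. Wang, Wang, and Wang~\cite{WWW} improved this to $(np)^{o(\log n)}$, using instances with $p=n^{\Theta(1)}$. Both running-time bounds start from sparse $3$-SAT. In October 2026, two independent manuscripts announced $2^{o(N)}$-time algorithms for $3$-SAT on $N$ variables~\cite{OpenAI,Claude}. We neither use nor verify these results, but if they are correct, then the hypothesis of both bounds is false. A lower bound should therefore start from a more general satisfiability problem.

\subsection{Our Contributions}
We follow Abboud, Hansen, Vassilevska Williams, and Williams~\cite{AHVW} in using branching programs as the source of hardness. Define
\[
  \sigma=\inf\left\{\theta\ge0:\
  \begin{array}{l}
  \text{satisfiability of Boolean branching programs with $N$ variables}\\
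  \text{and size at most $2^{\sqrt N}$ is decidable in time $O(2^{\theta N})$}
  \end{array}\right\}.
\]
In this definition and in our lower bounds, algorithms may be taken to be either all deterministic or all bounded-error randomized.

Exhaustive search gives $\sigma\le1$. Formulas translate into branching programs of linear size, so ETH would imply $\sigma>0$ and the Strong ETH would imply $\sigma=1$. No converse is known, and we know of no algorithm showing $\sigma<1$; the announced algorithms concern CNF formulas of bounded width. A deterministic algorithm showing $\sigma<1$ would imply that NEXP has no polynomial-size formulas~\cite{Williams}. Our theorems are stated in terms of $\sigma$ and hold whatever its value is.

Call $\beta:\mathbb N\to\mathbb N$ \emph{admissible} if $\beta(n)$ is computable in time $\poly(n)$ and
\[
  \beta(2n)=O(\beta(n)),\qquad \beta(n)=\omega(\log n),\qquad \beta(n)=n^{o(1)}.
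\]

\begin{theorem}\label{thm:main}
Let $0<\theta<\sigma$, and let $\beta$ be admissible. Even on simple graphs, no algorithm solves \GLMC{}
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item in time $p^{\theta\log n}\poly(|E|)$;
  \item in time $(\beta(n)/\log n)^{\theta\log n}\poly(|E|)$ on the instances with $p\le\beta(n)$;
  \item in time $(np)^{(\theta/20)\log n}\poly(|E|)$.
\end{enumerate}
\end{theorem}

Part (iii) gives the conclusion of~\cite{WWW} from the weaker assumption $\sigma>0$. Parts (i) and (ii) lose nothing in the exponent, and neither does the following bound for approximation.

\begin{theorem}\label{thm:approx}
Let $0<\theta<\sigma$. For every sufficiently small constant $\eps>0$, no algorithm finds a cut of cost at most $(1+\eps)\OPT$ in time $O(|E|^{\theta\log(1/\eps)})$, even on simple graphs with $p=O(\log n)$. In particular, if $\sigma>0$, there is no approximation scheme with running time $f(\eps)\poly(|E|)$.
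\end{theorem}

\begin{theorem}\label{thm:upper}
There are
\begin{enumerate}[label=\textnormal{(\roman*)}]
  \item a randomized algorithm for \GLMC{} with running time
  \[
    (1+b/\log n)^{\log n}\poly(|E|)\le p^{\log n}\poly(|E|);
  \]
  \item a randomized $(1+\eps)$-approximation algorithm with running time $n^{\log(1/\eps)}\poly(|E|)$, for $0<\eps\le1$;
  \item a deterministic algorithm for \GLMC{} with running time $(b+1)^{3.11\log n}\poly(|E|)$.
\end{enumerate}
\end{theorem}

If $\sigma=1$ for randomized algorithms, then the leading constants in the exponents of (i) and (ii) are optimal. Part (iii) answers the question of~\cite{CCWZ} for the quasi-polynomial exact algorithm. Our constructions also give an unconditional bound.

\begin{corollary}\label{cor:count}
Let $n$ and $\lambda$ be integers with $1\le\log n\le\lambda\le n/4$. The largest possible number of minimum cut-sets in an edge-labeled multigraph with $n$ vertices and $\OPT=\lambda$ lies between
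\[
  (\lambda/\log n)^{\log(n/\lambda)-2}
  \qquad\text{and}\qquad
  n^4(1+\lambda/\log n)^{\log n}.
\]
It is thus $(\lambda/\log n)^{(1+o(1))\log n}$ when $\lambda=\omega(\log n)$ and $\lambda=n^{o(1)}$.
\end{corollary}

The proofs have four ingredients.
\begin{enumerate}
  \item To select one of $q$ values in each of $k$ classes, we use the subset-indexed additive shifts of~\cite{WWW}, which refine a gadget of~\cite{Jaffke}. The selector in~\cite{WWW} works modulo a prime larger than $2^k$, so it has more than $4^k$ points and loses a factor of two in the exponent. We shift over the integers and send every out-of-range state to the basepoint. This needs at most $2^kkq$ points.

  \item We evaluate a branching program inside the selector. The vertex set is a pointed product, as in~\cite{WWW}, but the program reads its input from the selector states and not from the labels. As a consequence, the reduction also proves W[SAT]-hardness for the parameter $p-b$.

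  \item We add linear checks from which connectivity alone recovers the values of unselected classes. This creates the gap for Theorem~\ref{thm:approx}. The checks form a selective family~\cite{KG,CMS}, and the recovery is the peeling decoder for erasure codes~\cite{LMSS}. Codes have been used to create gaps in other parameterized reductions, for example by Lin~\cite{Lin}.

  \item The randomized algorithms use nonuniform contraction~\cite{GKP,CXY} and the contract-or-delete coin of~\cite{Fomin}. The new point is to weight a label by a power of its number of components, which gives the exact constant. The deterministic algorithm adapts an exchange argument used for fair division with submodular valuations~\cite{Ghodsi}.
\end{enumerate}

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:modules} builds the selection and evaluation modules, and Section~\ref{sec:checks} adds the checks. Section~\ref{sec:reduction} assembles the reduction and transfers it to simple graphs. Section~\ref{sec:lower} proves Theorems~\ref{thm:main} and~\ref{thm:approx}. Section~\ref{sec:upper} proves Theorem~\ref{thm:upper} and Corollary~\ref{cor:count}, and Section~\ref{sec:conclusion} states the remaining questions.

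\section{Preliminaries}\label{sec:prelim}

\subsection{Label Graphs and Contraction}
Let $G=(V,E)$ be an edge-labeled multigraph with $n\ge2$ vertices. A \emph{cut} is a set $\varnothing\ne S\subsetneq V$. Its \emph{cut-set} consists of the labels of the edges with exactly one end in $S$, and its \emph{cost} is the size of its cut-set. The minimum cost is $\OPT$, and a \emph{minimum cut-set} is a cut-set of that size. The \emph{degree} of a vertex $v$ is the cost of $\{v\}$.

For a set $I$ of labels, let $H_I$ be the spanning subgraph formed by the edges with labels in $I$. Let $n_I$ be its number of components, including isolated vertices, and put $r(I)=n-n_I$. For a single label we write $H_h$, $n_h$, and $r(h)$. Since $r(I)$ is the graphic rank of the edge set of $H_I$, the function $r$ is monotone and submodular.

The graph $G-h$ is obtained by removing the label $h$ and its edges. The graph $G/I$ is obtained by identifying each component of $H_I$ to one vertex and discarding all loops and the labels in $I$.

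\begin{lemma}[Basic Properties]\label{lem:basic}
The following statements hold.
\begin{enumerate}[label=\textnormal{(\alph*)}]
  \item For $0\le a\le p$, we have $\OPT\le p-a$ if and only if $H_I$ is disconnected for some set $I$ of $a$ labels.
  \item The cuts of $G/I$ correspond to the cuts of $G$ whose cut-sets avoid $I$, and corresponding cuts have equal cut-sets.
  \item At most $\min\{n,2r(h)\}$ vertices are non-isolated in $H_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cut-set of $S$ avoids $I$ exactly when $S$ is a union of components of $H_I$. This gives (b) and the duality (a), which is taken from~\cite{Jaffke}. For (c), a component with $c\ge2$ vertices contributes $c-1\ge c/2$ to $r(h)$.
\end{proof}

\subsection{Problem Definitions}

\begin{problem}[\GLMC]
Given a multigraph whose edges carry $p$ labels and an integer $b\ge0$, decide whether $\OPT\le b$.
\end{problem}

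We may assume that the input graph is connected, that every label occurs, and that $b<p$. Then $\poly(|E|)$ is polynomial in the input size.

For an integer $q\ge2$, put $D=\{0,\ldots,q-1\}$. For a vector $x$ and a set $U$ of indices, put $x(U)=\sum_{i\in U}x_i$. We write $[k]=\{1,\ldots,k\}$.

\begin{definition}[Branching Program]
A \emph{$q$-ary branching program} $P$ on $k\ge1$ variables is a directed acyclic graph with a start node $w_0$ and two sinks $\acc$ and $\rej$. Every non-sink node $w$ has an index $i(w)\in[k]$ and successors $w^0,\ldots,w^{q-1}$, not necessarily distinct. On input $x\in D^k$, a computation at $w$ moves to $w^a$, where $a=x_{i(w)}$.

A node \emph{accepts} $x$ if the computation started there ends at $\acc$, and $P$ accepts $x$ if $w_0$ does. The program is \emph{satisfiable} if it accepts some input, and \emph{Boolean} if $q=2$. Its \emph{size} $s$ is the number of nodes other than $\rej$.
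\end{definition}

Let $q$ be a power of two. By grouping variables into blocks of length $\log q$, a Boolean program on $N$ variables becomes a $q$-ary program on
\begin{equation}\label{eq:group}
  k=\lceil N/\log q\rceil
\end{equation}
variables. Each node reads the block containing its variable, so size and satisfiability are unchanged.

\section{Selection and Program-Evaluation Modules}\label{sec:modules}

Fix a $q$-ary branching program $P$ of size $s$ on $k$ variables.

\subsection{Integer-Shift Selector}

\subsubsection{The State Space}
Define
\[
  Z=\{\bot\}\cup\bigl\{(U,t,w):U\subseteq[k],\ t\in\{0,\ldots,(q-1)|U|\},\ w\text{ a node of }P,\ w\ne\rej\bigr\}.
\]
The state $(U,t,w)$ stands for the assertion ``$x(U)=t$ and $w$ accepts $x$'' about an unknown input $x$. The basepoint $\bot$ stands for a false assertion.

For every $U\subseteq[k]$, every integer $t$, and every node $w$, put
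\[
  \vx{U,t,w}=
  \begin{cases}
    (U,t,w),&\text{if }(U,t,w)\in Z,\\
    \bot,&\text{otherwise.}
  \end{cases}
\]
In particular, $\vx{\varnothing,t,w}=\bot$ whenever $t\ne0$.

\subsubsection{Shift Graphs}
For a nonempty set $R\subseteq[k]$ and an integer $a$, let $J_{R,a}$ be the graph on $Z$ that joins
\begin{equation}\label{eq:shift}
  \vx{U,t,w}\quad\text{and}\quad\vx{U\cup R,t+a,w}
\end{equation}
for all $U\subseteq[k]\setminus R$, all $t\in\mathbb Z$, and all nodes $w$. Loops are discarded here and below, so the graph is finite. We abbreviate $J_{\{i\},a}$ to $J_{i,a}$.

For a graph $H$ on $Z$, write $u\sim v$ when $u$ and $v$ lie in the same component of $H$. We say that $H$ \emph{implies} $J_{R,a}$ if every pair in~\eqref{eq:shift} is related by $\sim$. This holds in particular when $H$ contains $J_{R,a}$.

\begin{lemma}[Conflicting Shifts Connect the State Space]\label{lem:conflict}
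If $H$ implies $J_{i,a}$ and $J_{i,a'}$ with $a\ne a'$, then $H$ is connected.
\end{lemma}

\begin{proof}
If $i\notin U$, then for every $t\in\mathbb Z$,
\[
  \vx{U,t,w}\sim\vx{U\cup\{i\},t+a,w}\sim\vx{U,t+a-a',w}.
\]
Repeating this step eventually takes the middle entry out of range, so $\vx{U,t,w}\sim\bot$. If $i\in U$, then $\vx{U,t,w}\sim\vx{U\setminus\{i\},t-a,w}$, and the first case applies.
\end{proof}

\subsection{Program Evaluator}
Put $v_w=\vx{\varnothing,0,w}$, so that $v_{\rej}=\bot$. Let $Q$ be the graph on $Z$ with the following edges.
\begin{enumerate}
  \item For every non-sink node $w$ and every $a\in D$, join $\vx{\{i(w)\},a,w}$ to $\vx{\{i(w)\},a,w^a}$.
  \item Join $v_{w_0}$ to $v_{\acc}$.
\end{enumerate}

\begin{lemma}[Soundness of the Evaluator]\label{lem:sound}
Let $x\in\mathbb Z^k$. Suppose that $H$ contains $Q$, implies $J_{i,x_i}$ for every $i\in[k]$, and is disconnected. Then $x\in D^k$ and $P$ accepts $x$.
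\end{lemma}

\begin{proof}
Removing the elements of $U$ one at a time gives
\[
  \vx{U,t,w}\sim\vx{\varnothing,t-x(U),w}\in\{v_w,\bot\}.
\]
Since $H$ is disconnected, some $v_w$ is not connected to $\bot$.

If $x_i\notin D$ for some $i$, then $v_w\sim\vx{\{i\},x_i,w}=\bot$ for all $w$, a contradiction. Hence $x\in D^k$. For a non-sink node $w$, with $i=i(w)$ and $a=x_i$, we have
\[
  v_w\sim\vx{\{i\},a,w}\sim\vx{\{i\},a,w^a}\sim v_{w^a}.
\]
Following the computation from $w$ shows that $v_w\sim v_{\acc}$ if $w$ accepts $x$, and that $v_w\sim\bot$ otherwise. If $P$ did not accept $x$, then $v_{\acc}\sim v_{w_0}\sim\bot$, and again every $v_w$ would be connected to $\bot$.
\end{proof}

\begin{lemma}[Accepted Inputs Give Cuts]\label{lem:complete}
Suppose that $P$ accepts $x\in D^k$, and let
\[
  S_x=\{(U,x(U),w):U\subseteq[k],\ w\text{ accepts }x\}.
\]
Then $\varnothing\ne S_x\subsetneq Z$. No edge of $Q$ leaves $S_x$, and no edge of $J_{R,x(R)}$ leaves $S_x$ for any nonempty $R\subseteq[k]$.
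\end{lemma}

\begin{proof}
Every listed triple lies in $Z$. Therefore, for all $U$, $t$, and $w$,
\[
  \vx{U,t,w}\in S_x
  \quad\Longleftrightarrow\quad
  t=x(U)\text{ and $w$ accepts $x$}.
\]
In particular, $v_{\acc}\in S_x$ and $\bot\notin S_x$. When $a=x(R)$, the right-hand side has the same truth value for the two states in~\eqref{eq:shift}.

Consider an edge of $Q$ of the first kind. If $a\ne x_{i(w)}$, neither end lies in $S_x$. If $a=x_{i(w)}$, then $w$ accepts $x$ exactly when $w^a$ does, so the ends lie on the same side. Both ends of the edge of the second kind lie in $S_x$.
\end{proof}

\section{Checks and Recovery of Missing Values}\label{sec:checks}

A graph $J_{R,y}$ encodes the linear check $x(R)=y$. Checks are needed only for Theorem~\ref{thm:approx}.

\subsection{Recovery from One Check}

\begin{lemma}[Recovery of a Missing Shift]\label{lem:recover}
Let $i\in R\subseteq[k]$. Suppose that $H$ implies $J_{R,y}$, and that it implies $J_{j,x_j}$ for every $j\in R\setminus\{i\}$, where $y$ and the $x_j$ are integers. Then $H$ implies $J_{i,a}$ for $a=y-x(R\setminus\{i\})$.
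\end{lemma}

\begin{proof}
Let $i\notin U$, and split $R\setminus\{i\}$ into $A=R\cap U$ and $B=R\setminus(U\cup\{i\})$. Remove the elements of $A$ one at a time, apply the check, and then remove the elements of $B$:
\begin{align*}
  \vx{U,t,w}
  &\sim\vx{U\setminus R,\ t-x(A),\ w}\\
  &\sim\vx{U\cup R,\ t-x(A)+y,\ w}\\
  &\sim\vx{U\cup\{i\},\ t-x(A)+y-x(B),\ w}.
\end{align*}
The last state is $\vx{U\cup\{i\},t+a,w}$.
\end{proof}

\subsection{Selective Families}

\begin{definition}[Selective Family]
A set $R$ \emph{isolates} a set $M$ if $|R\cap M|=1$. A family $\cR$ of nonempty subsets of $[k]$ is \emph{$d$-selective} if every $M\subseteq[k]$ with $1\le|M|\le d$ is isolated by some member of $\cR$.
\end{definition}

The empty family is $0$-selective. The next lemma follows the standard construction~\cite{KG,CMS}. We include a proof because we must also control the sizes of the members.

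\begin{lemma}[Selective Families with Short Check Values]\label{lem:selective}
For every $\delta>0$ there is a rational $\eta\in(0,1/2]$ such that, for every $k$, one can construct in time $4^k\poly(k)$ an $\lfloor\eta k\rfloor$-selective family $\cR$ with
\[
  \sum_{R\in\cR}\log(2|R|)\le\delta k.
\]
\end{lemma}

\begin{proof}
For each power of two $m$ with $2\le m\le2\eta k$, we isolate all sets $M$ with $m/2\le|M|<m$. This covers every required set. For a given $m$ there are at most $(3k/m)^m$ such sets.

Let $R$ contain each element independently with probability $1/m$. It isolates a given $M$ with probability
\[
  \frac{|M|}{m}\left(1-\frac1m\right)^{|M|-1}>\frac16.
\]
By Markov's inequality, $|R|>12k/m$ has probability at most $1/12$. Hence, for any nonempty collection of these sets, some $R$ with $|R|\le12k/m$ isolates at least one twelfth of the collection. Find such an $R$ by exhaustive search, add it to $\cR$, and repeat on the sets not yet isolated.

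Since $(11/12)^8<1/2$, at most $16m\log(3k/m)$ rounds are needed. Writing $\xi=k/m$, the contribution of these rounds to the sum is at most
\[
  16k\,\frac{\log^2(24\xi)}{\xi}=O\bigl(k\,\xi^{-1/2}\bigr).
\]
The values of $\xi$ form a geometric progression with ratio two and are all at least $1/(2\eta)$. The total is therefore $O(k\sqrt\eta)$ with an absolute constant, which is at most $\delta k$ for small $\eta$.
\end{proof}

\section{The Branching-Program Reduction}\label{sec:reduction}

\subsection{Combined Label Graphs}
Let $0\le d<k$, let $\cR$ be a $d$-selective family, and let $y=(y_R)_{R\in\cR}$ satisfy $y_R\in\{0,\ldots,(q-1)|R|\}$. The multigraph $G(P,\cR,y)$ has vertex set $Z$ and the $p=kq$ labels $(i,a)\in[k]\times D$. The label $(i,a)$ receives its own copy of the edges of
\[
  J_{i,a}\ \cup\ Q\ \cup\bigcup_{R\in\cR}J_{R,y_R}.
\]

\begin{theorem}[Reduction Correctness]\label{thm:correct}
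The multigraph $G(P,\cR,y)$ is connected and has the following properties.
\begin{enumerate}[label=\textnormal{(\alph*)}]
  \item $\OPT\ge p-k$.
  \item If $P$ accepts an input $x$ with $x(R)=y_R$ for all $R\in\cR$, then $\OPT=p-k$, and the complement of $\{(i,x_i):i\in[k]\}$ is a minimum cut-set.
  \item If $P$ is unsatisfiable, then $\OPT\ge p-k+d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:conflict}, two labels with the same first coordinate already connect $Z$. Any $k+1$ labels include such a pair, which proves (a). In the situation of (b), Lemma~\ref{lem:complete} shows that the cut-set of $S_x$ avoids the $k$ labels $(i,x_i)$. By (a), it contains all the other labels.

For (c), suppose that $\OPT\le p-(k-d)$. By Lemma~\ref{lem:basic}(a), $H_I$ is disconnected for some set $I$ of $k-d\ge1$ labels. This graph contains $Q$ and all the graphs $J_{R,y_R}$. The labels in $I$ have distinct first coordinates. Hence there is a set $M\subseteq[k]$ of size $d$ such that, for each $i\notin M$, the graph $H_I$ implies $J_{i,x_i}$ for some integer $x_i$.

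As long as $M$ is nonempty, choose $R\in\cR$ with $R\cap M=\{i\}$ for some $i$. Lemma~\ref{lem:recover} gives an integer $x_i$ such that $H_I$ implies $J_{i,x_i}$, and we remove $i$ from $M$. When $M$ is empty, Lemma~\ref{lem:sound} shows that $P$ is satisfiable.
\end{proof}

\begin{theorem}[Size of the Reduction]\label{thm:size}
The multigraph $G(P,\cR,y)$ has
\[
  |Z|=1+s2^k\left(1+\frac{k(q-1)}2\right)\le s2^kkq
\]
vertices and can be constructed deterministically in time $\poly(|Z|)$.
\end{theorem}

\begin{proof}
The count follows because the average size of $U\subseteq[k]$ is $k/2$. The inequality holds because $kq-1-k(q-1)/2\ge1/2$ and $s2^k\ge2$. Both $p$ and $|\cR|$ are $O(|Z|)$. In each shift graph, only the $O(kq)$ values of $t$ for which one of the two states is in range need to be considered.
\end{proof}

\subsection{Passing from Multigraphs to Simple Graphs}
The transformation in~\cite{WWW} introduces many new labels and would destroy Theorem~\ref{thm:main}(i). We instead use the double-star construction that Wang and Wang~\cite[Section~3.4]{WW} applied to split systems, and we add padding.

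\begin{lemma}[Label-Preserving Simple-Graph Transformation]\label{lem:simple}
Given a multigraph with $n\ge2$ vertices and $p$ labels, and an integer $n'\ge2pn$, one can construct in time $\poly(n',|E|)$ a simple graph with exactly $n'$ vertices, at most $pn'$ edges, the same labels, and the same optimum.
\end{lemma}

\begin{proof}
Number the labels $1,\ldots,p$. Replace each $H_h$ by a spanning forest of it, which changes no cut-set. Replace each vertex $v$ by a \emph{cloud} $\{a_{v,h},c_{v,h}:h\in[p]\}$. Inside this cloud, give label $h$ the edges
\[
  a_{v,h}c_{v,h};\qquad
  a_{v,h}a_{v,j},\ c_{v,h}c_{v,j}\quad(j>h);\qquad
  a_{v,h}c_{v,j},\ c_{v,h}a_{v,j}\quad(j<h).
\]
These are $p$ edge-disjoint spanning trees of the cloud. Replace each edge $uv$ with label $h$ by the edge $a_{u,h}a_{v,h}$ with label $h$. Finally, add $n'-2pn$ vertices to the cloud of one vertex $v$, and join each of them to $a_{v,h}$ with label $h$ for every $h$.

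The result is simple, and every label forms a forest. A cut that splits a cloud costs $p$. The remaining cuts correspond to the cuts of the original multigraph and have the same cut-sets. Since the original optimum is at most $p$, the optima agree.
\end{proof}

Consequently, we can realize $G(P,\cR,y)$ as a simple graph with $p=kq$ labels on any number of vertices that is at least
\begin{equation}\label{eq:n0}
  n_0=2s2^k(kq)^2.
\end{equation}

\begin{corollary}[Hardness for the Number of Uncut Labels]
\GLMC{} on simple graphs is \textnormal{W[SAT]}-hard when parameterized by $p-b$.
\end{corollary}

\begin{proof}
The defining problem of W[SAT] asks whether a Boolean formula $\varphi$ has a satisfying assignment with exactly $k$ true variables, where $k$ is the parameter~\cite{DF}. Index the variables by $D$. Build a $q$-ary program that first checks $x_1<\cdots<x_k$, using $O(kq)$ nodes. It then evaluates $\varphi$ on the assignment whose true variables have indices $x_1,\ldots,x_k$, using $k$ nodes for each occurrence of a literal. The reduction with $\cR=\varnothing$, $d=0$, and $b=p-k$ takes time $2^{O(k)}\poly(q,|\varphi|)$.
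\end{proof}

\section{From Satisfiability to the Final Lower Bounds}\label{sec:lower}

Let $P$ be a Boolean branching program with $N$ variables and size $s\le2^{\sqrt N}$, where $N$ is large. In each proof we choose a power of two $q$ and group the variables as in~\eqref{eq:group}. Then~\eqref{eq:n0} gives
\begin{equation}\label{eq:logn0}
  \log n_0\le k+2\log q+\sqrt N+O(\log N).
\end{equation}

\subsection{Parameter Choice for Exact Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\cR=\varnothing$, $d=0$, and $b=p-k$. By Theorem~\ref{thm:correct}, $P$ is satisfiable if and only if $\OPT\le b$.

We first prove (ii). Choose a rational $\delta>0$ with $\theta(1+\delta)<\sigma$, and put
\[
  F(L)=L\log\bigl(\beta(2^L)/L\bigr).
\]
Admissibility gives $F(L)=\omega(L)$ and $F(L)=o(L^2)$. It also gives
\[
  F(L+1)\le(L+1)\bigl(F(L)/L+O(1)\bigr)=(1+o(1))F(L).
\]
Let $L$ be the least positive integer with $F(L)\ge(1+\delta)N$. It can be found in time $2^{O(L)}\poly(N)$, and as $N\to\infty$,
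\[
  F(L)=(1+\delta+o(1))N,\qquad L=o(N),\qquad \sqrt N=o(L).
\]
Set $\log q=\lfloor F(L)/L\rfloor$. This tends to infinity and is $o(L)$, and
\[
  k=(1+o(1))\frac{L}{1+\delta}.
\]
By~\eqref{eq:logn0}, $\log n_0\le k+o(L)\le L$ for large $N$. We may therefore build a simple instance with exactly $n=2^L$ vertices. Its number of labels is
\[
  p=kq\le L\cdot\beta(2^L)/L=\beta(n).
\]
An algorithm as in (ii) would decide the satisfiability of $P$ in total time
\[
  2^{\theta F(L)+O(L)}=2^{(\theta(1+\delta)+o(1))N},
\]
contrary to the definition of $\sigma$.

For (i), take the admissible function $\beta(n)=2^{\lceil\sqrt{\log n}\,\rceil}$ and fix $\theta<\theta'<\sigma$. If $p\le\beta(n)$ and $n$ is large, then $p^{\theta\log n}\le(\beta(n)/\log n)^{\theta'\log n}$. Thus (i) follows from (ii) applied with $\theta'$.

For (iii), take $\log q=\lceil\sqrt N\rceil$ and $n=n_0$. Then $k\le\lceil\sqrt N\rceil$, so
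\[
  \log n\le(4+o(1))\sqrt N,\qquad \log(np)\le(5+o(1))\sqrt N.
\]
An algorithm as in (iii) would decide the satisfiability of $P$ in time $2^{(\theta+o(1))N}$, again a contradiction.
\end{proof}

\subsection{Parameter Choice for Approximation Algorithms}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
Choose $\delta>0$ with $\theta(1+\delta)+\delta<\sigma$, and let $\eta$ be given by Lemma~\ref{lem:selective}. There is an absolute constant $c$ such that the selective family and each simple instance on $n_0$ vertices can be constructed in time $O(n_0^c)$.

Let $q$ be the largest power of two with $q\le\eta/\eps$, so that $1/\eps<2q/\eta$. For all sufficiently small $\eps$,
\[
  q\ge2,\qquad \log(1/\eps)\le(1+\delta)\log q,\qquad c\le\theta\log q.
\]
Fix such an $\eps$. Then $q$ is a constant, and $k\log q=N+O(1)$.

Let $\cR$ be the family of Lemma~\ref{lem:selective}, and put $d=\lfloor\eta k\rfloor$. The number of possible vectors $y$ is
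\[
  \prod_{R\in\cR}\bigl((q-1)|R|+1\bigr)
  \le\prod_{R\in\cR}(2|R|)^{\log q}
  \le q^{\delta k}=2^{\delta N+O(1)}.
\]
For each $y$, realize $G(P,\cR,y)$ as a simple graph on $n=n_0$ vertices and run the supposed approximation algorithm. These graphs have $p=kq=O(\log n)$ labels and at most $pn=2^{k+o(N)}$ edges.

If $P$ accepts $x$, then the instance with $y_R=x(R)$ has optimum $p-k$. On this instance the algorithm finds a cut of cost at most
\[
  (1+\eps)(p-k)\le p-k+\eps qk\le p-k+\eta k.
\]
If $P$ is unsatisfiable, then by Theorem~\ref{thm:correct}(c) every cut of every instance costs more than $p-k+\eta k$. The costs of the returned cuts therefore decide the satisfiability of $P$, with one-sided error if the algorithm is randomized.

Constructing and solving one instance takes time $2^{\theta(1+\delta)k\log q+o(N)}$. The total is $2^{(\theta(1+\delta)+\delta+o(1))N}$, contrary to the definition of $\sigma$.
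\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

\subsection{Power-Weighted Contraction}
Fix an integer $g\ge1$. For each label $h$ of the current graph, put
\[
  \rho_h=\frac{r(h)}n,\qquad \mu_h=\left(\frac{n_h}{n}\right)^g=(1-\rho_h)^g.
\]
A \emph{weighted contraction} picks a label $h$ with probability proportional to $\mu_h$ and passes to $G/h$. These probabilities are rationals with $O(g\log n+\log p)$ bits, so they can be sampled efficiently with negligible error. By Lemma~\ref{lem:basic}(c),
\begin{equation}\label{eq:degree}
  \frac1n\sum_{v\in V}\deg(v)\le\sum_h\min\{1,2\rho_h\}.
\end{equation}

\begin{lemma}[One Weighted Contraction]\label{lem:step}
If $C$ is a set of labels with $|C|\le\sum_h(1-\mu_h)$, then
\[
  \sum_{h\notin C}\Pr[h\text{ is picked}]\,n_h^{-g}\ge n^{-g}.
\]
\end{lemma}

\begin{proof}
Put $W=\sum_h\mu_h$. Each of the $p-|C|$ summands equals $n^{-g}/W$, and the hypothesis says that $W\le p-|C|$.
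\end{proof}

\subsection{Randomized Approximation}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(ii)]
Let $g=\lceil\log(1+1/\eps)\rceil\le\log(1/\eps)+2$, so that $1-2^{-g}\ge1/(1+\eps)$. The function $1-(1-\rho)^g$ is concave and increasing on $[0,1]$. Its values at $0$ and $1/2$ are $0$ and $1-2^{-g}$. Hence
\begin{equation}\label{eq:concave}
  1-\mu_h\ge\frac{\min\{1,2\rho_h\}}{1+\eps}.
\end{equation}

While at least two vertices and at least one label remain, record a vertex of minimum degree and perform a weighted contraction. Each recorded vertex defines a cut of the input graph whose cost is the degree of that vertex.

Let $C$ be a minimum cut-set of the input graph. We claim that, from any current graph with $n$ vertices in which $C$ is still a cut-set, the procedure records a cut of cost at most $(1+\eps)|C|$ with probability at least $n^{-g}$. Use induction on the number of labels. If some degree is at most $(1+\eps)|C|$, the claim is immediate. Otherwise,~\eqref{eq:degree} and~\eqref{eq:concave} give $\sum_h(1-\mu_h)\ge|C|$. For $h\notin C$, the set $C$ is a cut-set of $G/h$, so the induction hypothesis and Lemma~\ref{lem:step} prove the claim.

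The best cut found in $2n^g\le2n^{\log(1/\eps)+2}$ independent runs is thus a $(1+\eps)$-approximation with probability at least $2/3$.
\end{proof}

\subsection{Randomized Exact Algorithm}
Let $g\ge3$ and $z=2^{1-g}$. The procedure $\Trial(G,\lambda)$ returns a set of at most $\lambda$ labels.
\begin{enumerate}
  \item If $\lambda=0$, or no label remains, or only one vertex remains, return $\varnothing$.
  \item If some label has $\mu_h\le z$, fix one such $h$. With probability $z$, return $\Trial(G/h,\lambda)$. With probability $1-z$, return $\{h\}\cup\Trial(G-h,\lambda-1)$.
  \item Otherwise, perform a weighted contraction and return $\Trial(G/h,\lambda)$ for the picked label $h$.
\end{enumerate}

\begin{lemma}[Success Probability]\label{lem:trial}
If $C$ is a minimum cut-set of $G$ and $|C|=\lambda$, then $\Trial(G,\lambda)$ returns $C$ with probability at least $n^{-g}(1-z)^\lambda$.
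\end{lemma}

\begin{proof}
Use induction on the number of labels; the case $\lambda=0$ is clear. If $h\notin C$, then $C$ is a minimum cut-set of $G/h$. If $h\in C$, then $C\setminus\{h\}$ is a minimum cut-set of $G-h$, because deleting $h$ lowers each cost by at most one.

Suppose that step 2 applies. If $h\in C$, the success probability is at least $(1-z)\cdot n^{-g}(1-z)^{\lambda-1}$. If $h\notin C$, it is at least $z\,n_h^{-g}(1-z)^\lambda$, which suffices because $n_h^g\le zn^g$.

Suppose that step 3 applies. Then $\rho_h<\rho^*$ for every $h$, where $\rho^*=1-2^{1/g}/2$ is the solution of $(1-\rho^*)^g=z$. We claim that
\[
  (1-\rho)^g\le1-2\rho\qquad(0\le\rho\le\rho^*).
\]
By convexity it is enough to check the endpoints. Equality holds at $0$, and at $\rho^*$ the inequality reads $2^{1-g}\le2^{1/g}-1$. For $g=3$ this follows from $(5/4)^3<2$. For $g\ge4$ it follows from $2^{1/g}-1\ge1/(2g)\ge2^{1-g}$.

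Every degree is at least $\lambda$, so~\eqref{eq:degree} gives
\[
  \sum_h(1-\mu_h)\ge\sum_h2\rho_h\ge\lambda.
\]
The induction hypothesis and Lemma~\ref{lem:step} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(i)]
For $\lambda\ge1$, choose $g=2+\lceil\log(1+\lambda/\log n)\rceil$, where $n$ refers to the input graph. Then
\[
  n^g\le n^3(1+\lambda/\log n)^{\log n},\qquad
  z\le\min\left\{\frac14,\frac{\log n}{2\lambda}\right\}.
\]
Hence $(1-z)^\lambda\ge4^{-z\lambda}\ge1/n$. If $\OPT=\lambda$, then by Lemma~\ref{lem:trial} each minimum cut-set is returned with probability at least
\begin{equation}\label{eq:prob}
  n^{-4}(1+\lambda/\log n)^{-\log n}.
\end{equation}
For each $\lambda\in\{1,\ldots,b\}$, run the procedure $\lceil2n^4(1+\lambda/\log n)^{\log n}\rceil$ times. Accept if deleting one of the returned sets disconnects $G$. Each run takes polynomial time, and the error is one-sided and at most $1/3$.
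\end{proof}

\subsection{The Number of Minimum Cut-Sets}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
The events in~\eqref{eq:prob} are disjoint for distinct cut-sets, which gives the upper bound.

For the lower bound, put $k=\lfloor\log(n/(2\lambda))\rfloor$ and $q=1+\lfloor\lambda/k\rfloor$. Then $1\le k\le\log n\le\lambda$ and $q\ge2$. Let $P$ be the program of size one with $w_0=\acc$, and take $\cR=\varnothing$. By Theorems~\ref{thm:correct} and~\ref{thm:size}, the resulting multigraph has at most $2^kkq\le2^{k+1}\lambda\le n$ vertices, optimum $k(q-1)\le\lambda$, and at least $q^k$ minimum cut-sets.

Add vertices until there are exactly $n$, joining each new vertex to $\bot$ by one edge of every label. This preserves the optimum and these cut-sets. Then add $\lambda-k(q-1)$ new labels, each forming a spanning tree and hence lying in every cut-set. The optimum is now $\lambda$. Finally, $q\ge\lambda/\log n\ge1$ and $k\ge\log(n/\lambda)-2$.
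\end{proof}

\subsection{Deterministic Exact Algorithm}
We find $b+1$ disjoint sets of labels, each of whose contraction removes a constant fraction of the vertices. A cut of cost at most $b$ must avoid one of them.

\begin{lemma}[Disjoint Contraction Sets]\label{lem:pack}
Given $G$ with $n\ge2$ and an integer $b<p$, one can find in deterministic polynomial time either a cut of cost at most $b$, or $b+1$ pairwise disjoint label sets $A$ with $r(A)\ge n/5$.
\end{lemma}

\begin{proof}
Call a label \emph{large} if $r(h)\ge n/5$, and \emph{small} otherwise. Each large label is a suitable set by itself. We may thus assume that there are $\ell\le b$ large labels, and we must form $m=b+1-\ell$ further sets from small labels.

Maintain disjoint sets $A_1,\ldots,A_m$ of small labels with $r(A_j)<2n/5$, all initially empty. Suppose that one of them, say $A_1$, has $r(A_1)<n/5$. Then $G/A_1$ has more than $4n/5$ vertices, and hence at least two. If one of its vertices has degree at most $b$, output the corresponding cut. Otherwise, each vertex of $G/A_1$ is incident with at least $m$ small labels. Lemma~\ref{lem:basic}(c), applied to $G/A_1$, gives
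\[
  \sum_{h\notin A_1\text{ small}}\bigl(r(A_1\cup\{h\})-r(A_1)\bigr)>\frac{2mn}{5}.
\]
On the other hand, submodularity gives
\[
  \sum_{j=2}^m\ \sum_{h\in A_j}\bigl(r(A_j)-r(A_j\setminus\{h\})\bigr)
  \le\sum_{j=2}^m r(A_j)\le\frac{2(m-1)n}{5}.
\]
Hence some small label $h\notin A_1$ increases $r(A_1)$ by more than its removal decreases the rank of its present set. The decrease counts as zero if $h$ is unassigned. Move $h$ to $A_1$.

The invariant is preserved because $r(A_1\cup\{h\})\le r(A_1)+r(h)<2n/5$. The integer $\sum_jr(A_j)$ increases with every move, so the process ends after at most $mn$ moves.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(iii)]
If at most $b$ labels remain, accept. Otherwise apply Lemma~\ref{lem:pack}, and accept if it finds a cut. If it returns $b+1$ sets, recurse with budget $b$ on each graph $G/A$ that has at least two vertices, and accept if some recursive call accepts.

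Every cut found is a cut of the input graph with the same cost. Conversely, a cut-set of size at most $b$ avoids one of the $b+1$ disjoint sets and survives its contraction. The algorithm is therefore correct. Each contraction leaves at most four fifths of the vertices, so the recursion has depth at most $\log_{5/4}n<3.11\log n$. Each call has at most $b+1$ children.
\end{proof}

\begin{remark}
A path in this recursion tree is described by $O(\log n\log(b+1))$ bits and can be followed in polynomial time. Thus \GLMC{} reduces to the satisfiability of a polynomial-size circuit with that many inputs. A $2^{o(N)}\poly(s)$-time satisfiability algorithm for circuits of size $s$ with $N$ inputs would solve \GLMC{} in time $p^{o(\log n)}\poly(|E|)$. In this sense, a lower bound such as Theorem~\ref{thm:main} cannot avoid an assumption about satisfiability.
\end{remark}

\section{Conclusion}\label{sec:conclusion}
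Every improvement of the leading constant in the exponent of $p^{\log n}$ yields the same improvement for the satisfiability of branching programs. If that problem requires time $2^{(1-o(1))N}$ for randomized algorithms, then the randomized complexity of \GLMC{} with at most $\beta(n)$ labels is
\[
  (\beta(n)/\log n)^{(1+o(1))\log n}
\]
for every admissible $\beta$, and the exponent of $(1+\eps)$-approximation is asymptotic to $\log(1/\eps)$. The corresponding estimate for the number of minimum cut-sets is unconditional.

Two questions remain open. First, we do not determine the best constant when $p=n^{\alpha}$ for a fixed $\alpha>0$. Second, our deterministic algorithm has constant $3.11$ in place of $1$, and it gives neither a deterministic approximation scheme nor a deterministic fixed-parameter algorithm.

\end{document}
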